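# An exact test for homogeneity of scatter that is efficient at every regular density

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rank tests of Hallin and Paindaveine for homogeneity of scatter have the correct level asymptotically, under elliptical densities with finite Fisher information. Each of them is optimal at one radial density, chosen in advance. We construct a single affine-invariant test that has level α at every sample size, with unknown locations and a completely arbitrary common error law. This test is locally asymptotically most stringent simultaneously at all densities with finite Fisher information for scatter, elliptical or not. Its p-value is asymptotically equal to that of an oracle who knows the density and the locations. It is also consistent against every fixed alternative.

## 1. Introduction

We observe vectors $X_{ij}\in\mathbb R^k$, $1\le j\le n_i$, $1\le i\le m$, where $k\ge1$ and $m\ge2$ are fixed. Put $n=\sum n_i$ and $N=\min n_i$. Limits are taken along arbitrary sequences of sample sizes with $N\to\infty$. In the model

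$$X_{ij}=\theta_i+A_i\varepsilon_{ij},\qquad \varepsilon_{ij}\ \text{i.i.d. with density } f,$$

we test whether the populations differ only by their unknown locations. For spherical $f$, this is equality of the scatter matrices $A_iA_i'$.

### Previous results

Hallin and Paindaveine [1, Theorem 5.1] assume $f(x)\propto f_1(|x|)$ with $f_1$ in a class $\mathcal F_a$. This class consists of the a.e. positive, absolutely continuous radial densities with median radius one and finite Fisher information for both location and scatter. Their signed-rank tests have asymptotic level α on $\mathcal F_a$. The test with $f_1$-scores is locally asymptotically most stringent at $f_1$, provided these scores are continuous and a difference of monotone functions.

The pseudo-Gaussian tests of [2, 3] allow different radial densities in different samples. They need ellipticity and fourth moments, and are optimal at the Gaussian. The normal-score test of [1] dominates them for shape alternatives, but not always for scale alternatives [4]. The possibility of adaptive elliptical tests based on density estimation is pointed out in [3]. All these level guarantees are asymptotic.

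Center-outward ranks [5, 6] remove ellipticity and give efficiency at a chosen reference density. Their exact distribution-freeness requires exchangeable residuals, which are unavailable when the $\theta_i$ are unknown. Similarly, studentized permutation tests [7] are exact when the populations coincide, locations included.

Exact tests with unknown locations do exist. Moses [8] splits the samples into blocks, at a cost in efficiency. Berger and Boos [9] maximize a p-value over a confidence set for the nuisance parameter, and [10] applies this to the univariate shift hypothesis. These works do not establish attainment of the efficiency bound.

### What is new

We prove that finite-sample validity over all error laws costs no local asymptotic power at any regular density.

| | Theorem 5.1 of [1] | This paper |
|---|---|---|
| Level | asymptotic | every sample size |
| Null errors | i.i.d. elliptical, in $\mathcal F_a$ | arbitrary exchangeable |
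| Optimality | one chosen radial density | all regular densities, elliptical or not |
| Location information | must be finite | may be infinite |

To my knowledge, a test that is both exact and efficient at all regular densities was not known for this problem, even when $k=1$.

The construction uses the Berger–Boos device, estimated scores [11, 12], Neyman's orthogonalization [13], and regularized score matching [14]. The main step is to build a score estimate that depends only on the pooled residuals and has average gradient zero. The first property gives a tractable permutation distribution. The second makes the statistic asymptotically constant on the whole confidence set, although that set is wider than the root-$n$ scale.

## 2. Results

The null hypothesis is

$$\mathcal H_0:\quad\text{for some }\theta_1,\dots,\theta_m,\text{ the $n$ vectors }X_{ij}-\theta_i\text{ are exchangeable.}$$

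Within the model of [1], this is exactly homogeneity of scatter.

Let $\mathbb M$ be the space of $k\times k$ matrices with the Frobenius inner product. Let $\varepsilon$ have density $f$ and law $P$, and let $f_B$ be the density of $(I+B)\varepsilon$. Call $f$ **regular** if there is a linear map $B\mapsto s_B\in L^2(P)$ such that

$$\big\|\sqrt{f_B}-\sqrt f-\tfrac12s_B\sqrt f\big\|_{L^2(dx)}=o(|B|)\qquad(B\to0).$$

This is differentiability in quadratic mean (DQM). By Lemma 2, it holds whenever

$$f\in W^{1,1}_{\rm loc}(\mathbb R^k\setminus\{0\})\quad\text{and}\quad\int_{f>0}|x|^2\,|\nabla f|^2/f<\infty.\tag{1}$$

Let $\mathcal T$ be the space of $t\in\mathbb R^k$ for which the distributional derivative $\partial_tf$ equals $-g_tf$ for some $g_t\in L^2(P)$. These are the directions of finite location information, and $\mathcal T=\{0\}$ is allowed. Put $\mathcal G=\{g_t:t\in\mathcal T\}$. The efficient scores are

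$$\ell_B=s_B-\operatorname{proj}_{\mathcal G}s_B=\langle B,\ell\rangle ,$$

where $\ell$ is $\mathbb M$-valued. Set $\Gamma=E[\ell\otimes\ell]$, $r=\operatorname{rank}\Gamma$ and $d=(m-1)r$. Lemma 2 shows that $r\ge1$.

For $\tau=(t_i,B_i)_{i\le m}\in(\mathcal T\times\mathbb M)^m$, let $\mathbb P_\tau$ be the law of

$$X_{ij}=\theta_i+n_i^{-1/2}t_i+(I+n_i^{-1/2}B_i)\varepsilon_{ij}.$$

The common null value of the $A_i$ is absorbed into $f$. An oracle who knows $f$ and the $\theta_i$ would use

$$Q_f=\sum_in_i\big\langle\bar\ell_i-\bar\ell,\ \Gamma^+(\bar\ell_i-\bar\ell)\big\rangle,\qquad p_f=1-F_d(Q_f).$$

Here $\bar\ell_i$ and $\bar\ell$ are the sample and pooled means of $\ell(X_{ij}-\theta_i)$, $\Gamma^+$ is the Moore–Penrose inverse, and $F_d$ is the $\chi^2_d$ distribution function.

When $n_i/n\to\pi_i\in[0,1]$, define

$$\delta(\tau)^2=\min_{B}\sum_i\|\ell_{B_i}-\sqrt{\pi_i}\,\ell_B\|_{L^2(P)}^2,\qquad \beta(c)=\Pr\{\chi^2_d(c^2)>\chi^2_{d,1-\alpha}\}.$$

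Call a sequence of tests $\psi_n$, possibly depending on $f$, *locally valid* if $\limsup E_{\tau_n}\psi_n\le\alpha$ for all null sequences $\tau_n=(t_i,\sqrt{n_i/n}\,B)_i$. Let $\beta^*(\tau)$ be the supremum of $\limsup E_\tau\psi_n$ over locally valid sequences. A locally valid sequence is *locally asymptotically most stringent at $f$* if, among such sequences, it minimizes

$$\sup_{\tau:\,\delta(\tau)>0}\{\beta^*(\tau)-\liminf E_\tau\psi_n\}.\tag{2}$$

**Theorem.** *The statistic $\hat p$ defined in (4) depends only on the data and is invariant under $X_{ij}\mapsto AX_{ij}+b_i$ for invertible $A$. For every $\alpha\in(0,1)$, the following hold.*

**(a)** *Under $\mathcal H_0$, $\Pr(\hat p\le\alpha)\le\alpha$ for all sample sizes.*

**(b)** *For every regular $f$, $\hat p-p_f\to0$ in probability under $\mathbb P_0$ and under every $\mathbb P_\tau$.*

**(c)** *Suppose that $n_i/n\to\pi_i\in[0,1]$. For every regular $f$, $\mathbb P_\tau(\hat p\le\alpha)\to\beta(\delta(\tau))$, and the test $1\{\hat p\le\alpha\}$ is locally asymptotically most stringent at $f$.*

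**(d)** *If the samples are independent and i.i.d. from fixed laws that are not all translates of one another, then $\hat p\to0$ in probability.*

To compare with [1], let $f(x)\propto f_1(|x|)$. By affine invariance, we may take the null scatter matrix to be $I$. Write

$$R=|\varepsilon|,\qquad K=-Rf_1'(R)/f_1(R),\qquad \mathcal J=EK^2,\qquad\mathcal L=\mathcal J-k^2.$$

Decompose $B_i+B_i'=\sigma_iI+v_i$ with $\operatorname{tr}v_i=0$, and put

$$\Delta_{\rm sc}=\min_\sigma\sum_i(\sigma_i-\sqrt{\pi_i}\,\sigma)^2,\qquad \Delta_{\rm sh}=\min_v\sum_i|v_i-\sqrt{\pi_i}\,v|^2 .$$

These are the quantities (5.2) and (5.3) of [1].

**Corollary.** *Let $f_1$ be locally absolutely continuous on $(0,\infty)$ with $\mathcal J<\infty$. Then $f$ is regular, $d=(m-1)k(k+1)/2$, and*

$$\delta(\tau)^2=\frac{\mathcal L}{4}\Delta_{\rm sc}+\frac{\mathcal J}{2k(k+2)}\Delta_{\rm sh}.\tag{3}$$

*At every $f_1$ covered by [1, Theorem 5.1(iii)], our test is asymptotically equivalent to the rank test that is optimal for that $f_1$. Under the hypotheses of [1, Theorems 5.1 and 5.2], its asymptotic relative efficiency is at least one with respect to every rank test of [1] and to the pseudo-Gaussian test, for scale as well as shape.*

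The corollary covers densities outside $\mathcal F_a$, such as $f_1(u)=u^{1/2-k}e^{-u}$. The theorem also covers asymmetric laws, such as the multivariate skew-normal and the univariate exponential.

Like [1], we assume a common error law. Section 8 shows that this cannot be dropped without losing (c).

## 3. Published results used

For signed measures, let $\|Q\|_{\rm hs}$ be the supremum of $|Q(J)|$ over closed half-spaces $J$.

**(F1) The $t$-functional** (Dudley, Sidenko and Wang [15], extending work of Kent and Tyler). Let $\mathcal U$ be the set of laws $Q$ such that $Q(J)<(q+2)/(k+2)$ for every affine subspace $J$ of dimension $q<k$. This set is weakly open and contains all laws with densities. For $Q\in\mathcal U$, the function

$$\log\det\Sigma+(k+2)\int\log\frac{2+(x-\mu)'\Sigma^{-1}(x-\mu)}{2+|x|^2}\,dQ(x)$$

has a unique minimizer $(\mu(Q),\Sigma(Q))$ with $\Sigma(Q)$ positive definite. This functional is affine equivariant. It is analytic, hence locally Lipschitz, for the bounded Lipschitz metric. Its empirical version is root-$n$ consistent at every $Q\in\mathcal U$.

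**(F2) Half-space bound** [16, §2.6, Theorem 2.14.1, Proposition A.1.9]. There is a constant $c_k$ such that the empirical law $Q_s$ of $s$ independent draws from any $Q$ satisfies $E\|Q_s-Q\|_{\rm hs}\le c_ks^{-1/2}$. By Hoeffding's convex comparison, the same bound holds for sampling without replacement from a finite population with empirical law $Q$.

**(F3) Combinatorial central limit theorem** [17]. Suppose that $n\times n$ arrays $c(p,q)$ have zero row and column sums, $\sum c(p,q)^2=n$, and $\max|c(p,q)|\to0$. For a uniform random permutation $\varpi$, $\sum_pc(p,\varpi(p))$ converges in law to a standard normal.

We also use the facts that DQM implies local asymptotic normality, and Le Cam's third lemma [18, Theorems 7.2 and 6.6].

## 4. The test

For a candidate location vector $\theta=(\theta_1,\dots,\theta_m)$, let $\hat P_i^\theta$ be the empirical law of the residuals $X_{ij}-\theta_i$ in sample $i$. Let $\hat P^\theta$ be their pooled empirical law. We use two statistics. The first, which localizes $\theta$, is

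$$H(\theta)=\max_i\sqrt{n_i}\,\|\hat P_i^\theta-\hat P^\theta\|_{\rm hs}.$$

The second estimates $Q_f$. Let $\mathbb H$ be the Hilbert space of square-summable families indexed by $a\in\mathbb N_0^k$, and define

$$\Psi(z)=e^{-|z|^2}\big(z^a/\sqrt{a!}\big)_a,\qquad\text{so that}\qquad\langle\Psi(z),\Psi(y)\rangle=e^{z'y-|z|^2-|y|^2}.$$

The vectors $\Psi(y)$ span a dense subspace, by uniqueness of power series coefficients. Differentiating the kernel shows that every derivative of $\Psi$ has norm at most a polynomial times $e^{-|z|^2/2}$. Thus $\Psi$ is an $\mathbb H$-valued Schwartz function. Write $\dot\Psi(z):\mathbb R^k\to\mathbb H$ for its derivative, and set

$$\lambda=N^{-1/10},\qquad\gamma=(2+\log N)^{-1}.$$

If $\hat P^\theta\notin\mathcal U$, put $T(\theta)=0$. Otherwise, standardize the residuals:

$$z_{ij}=\Sigma(\hat P^\theta)^{-1/2}\big(X_{ij}-\theta_i-\mu(\hat P^\theta)\big).$$

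Let $\hat E_i$ and $\hat E$ denote the sample and pooled averages over the $z_{ij}$. Define operators into $\mathbb H$ by

$$\hat C=\hat E[\Psi\otimes\Psi]-\hat E\Psi\otimes\hat E\Psi,\qquad \hat Gt=\hat E[\dot\Psi(z)t],\qquad\hat DB=\hat E[\dot\Psi(z)Bz],$$

for $t\in\mathbb R^k$ and $B\in\mathbb M$. Let $\hat\Pi$ be the orthogonal projection onto $(\operatorname{ran}\hat G)^\perp$. Put

$$\hat W=(\hat\Pi\hat C\hat\Pi+\lambda)^{-1}\hat\Pi\hat D,\qquad\hat\ell(z)=\hat W^*(\Psi(z)-\hat E\Psi),\qquad\hat\Gamma=\hat W^*\hat C\hat W=\hat E[\hat\ell\otimes\hat\ell].$$

Let $\hat r$ be the number of eigenvalues of $\hat\Gamma$ exceeding $\lambda$. Obtain $\hat\Gamma^-$ by inverting these eigenvalues and replacing the others by zero. Define

$$T(\theta)=\sum_in_i\big\langle\hat E_i\hat\ell,\ \hat\Gamma^-\hat E_i\hat\ell\big\rangle .$$

Computing $T(\theta)$ from the $z_{ij}$ requires only the kernel, its derivatives, and linear algebra in dimension at most $n+k+k^2$.

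Let $p_H(\theta)$ be the fraction of the $n!$ permutations of the residuals for which $H$ is at least its observed value. Define $p_T(\theta)$ in the same way. Finally, set

$$\hat p=\sup_\theta\ \min\Big\{1,\ \frac{p_H(\theta)}{\gamma},\ \frac{p_T(\theta)}{1-\gamma}\Big\}.\tag{4}$$

As a supremum over $\theta$ of a jointly Borel function, $\hat p$ is universally measurable. Adding a common vector to all the $\theta_i$ changes none of $H$, $T$, $p_H$, $p_T$.

## 5. Invariance, level and consistency

**Invariance.** Transform the data by $X_{ij}\mapsto AX_{ij}+b_i$ and the candidates by $\theta_i\mapsto A\theta_i+b_i$. Then $H$ is unchanged. By (F1), all the $z_{ij}$ are multiplied by one orthogonal matrix $O$.

The kernel is orthogonally invariant, so $\Psi(Oz)=U_O\Psi(z)$ for a unitary operator $U_O$. Hence $\hat C$ and $\hat\Pi$ are conjugated by $U_O$, and $\hat DB$ becomes $U_O\hat D(O'BO)$. Each matrix $\hat\ell(z_{ij})$ therefore becomes $O\hat\ell(z_{ij})O'$. This is an isometry of $\mathbb M$, so $T$ is unchanged. The same holds for every permutation of the residuals, so $\hat p$ is invariant.

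**Proof of (a).** At the true $\theta$ the residuals are exchangeable. Thus $\Pr(p_H(\theta)\le u)\le u$ for all $u\in[0,1]$, and likewise for $p_T(\theta)$. If $\hat p\le\alpha$, then $p_H(\theta)\le\gamma\alpha$ or $p_T(\theta)\le(1-\gamma)\alpha$. A union bound completes the proof. ∎

By (F2), the mean of $H$ over permutations is at most $c_0=mc_k$. Markov's inequality gives, for all data and all $\theta$,

$$p_H(\theta)\le c_0/H(\theta).\tag{5}$$

Below, $P+u$ denotes the translate of the law $P$ by $u$.

**Proof of (d).** Suppose the population laws $P_1$ and $P_2$ are not translates. Then $\eta=\inf_u\|(P_1+u)-P_2\|_{\rm hs}$ is positive. Otherwise, by Cramér–Wold, some sequence $P_1+u_s$ would converge weakly to $P_2$. Tightness would bound $(u_s)$, and a limit point would exhibit $P_2$ as a translate of $P_1$.

The half-space norm is translation invariant. So, for all $\theta$,

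$$2N^{-1/2}H(\theta)\ge\|\hat P_1^\theta-\hat P_2^\theta\|_{\rm hs}\ge\eta-\|\hat P^0_1-P_1\|_{\rm hs}-\|\hat P^0_2-P_2\|_{\rm hs}.$$

By (F2) and (5), $\hat p=O_P(\gamma^{-1}N^{-1/2})=o_P(1)$. ∎

Put $\rho=\gamma^{-3}$ and

$$\Theta_N=\{\theta:\sqrt{n_i}\,|\theta_i|\le\rho\ \text{ for all } i\}.$$

**Lemma 1.** *Let all the $X_{ij}$ be i.i.d. with law $P$. With probability tending to one, every $\theta$ with $p_H(\theta)>\gamma^2$ lies in $\Theta_N$ after a common translation.*

*Proof.* Choose $R_0$ with $P(|x|\le R_0)\ge1/2$. For $u\neq0$, project on the direction of $u$ and cover $[-R_0,R_0]$ by at most $2R_0/|u|+1$ half-open intervals of length $|u|$. One of them has probability at least $|u|/(4R_0+2|u|)$. Hence

$$\|(P+u)-P\|_{\rm hs}\ge\frac{|u|}{4R_0+2|u|}.\tag{6}$$

Label the largest sample 1 and translate so that $\theta_1=0$. If $p_H(\theta)>\gamma^2$, then $H(\theta)\le c_0\gamma^{-2}$ by (5). Therefore

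$$\|(P-\theta_i)-P\|_{\rm hs}\le2c_0\gamma^{-2}n_i^{-1/2}+\|\hat P_i^0-P\|_{\rm hs}+\|\hat P_1^0-P\|_{\rm hs}.$$

The right side does not depend on $\theta$ and is $O_P(\gamma^{-2}n_i^{-1/2})=o_P(1)$. By (6), $\sqrt{n_i}\,|\theta_i|=O_P(\gamma^{-2})=o_P(\rho)$, uniformly over these $\theta$. ∎

## 6. Equivalence with the oracle

### 6.1 Scores

For regular $f$ and a Schwartz function $h$,

$$E[s_Bh(\varepsilon)]=E[\nabla h(\varepsilon)'B\varepsilon],\qquad E[g_th(\varepsilon)]=E[\nabla h(\varepsilon)'t]\quad(t\in\mathcal T).\tag{7}$$

The first identity follows by differentiating $Eh((I+uB)\varepsilon)$ at $u=0$, once directly and once using DQM. The second is the definition of $g_t$.

**Lemma 2.**

1. *If $f$ is regular, the law of $t+(I+B)\varepsilon$ is DQM at zero in $(t,B)\in\mathcal T\times\mathbb M$, with score $g_t+s_B$. In particular, these scores have mean zero.*
2. *If $f$ is regular, then $\ell_I\ne0$.*
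3. *Condition (1) implies regularity, with $s_B(x)=-\operatorname{tr}B-(Bx)'\nabla f(x)/f(x)$.*

*Proof.* 1. Apply the chain rule for weak derivatives to $\sqrt{f+\eta}$ and let $\eta\downarrow0$. This gives $\partial_t\sqrt f=-\frac12g_t\sqrt f\in L^2(dx)$. Translations are strongly continuous isometries of $L^2(dx)$, and $\mathcal T$ is finite-dimensional. Hence

$$\sqrt f(\cdot-t)-\sqrt f=\tfrac12\int_0^1(g_t\sqrt f)(\cdot-ut)\,du=\tfrac12g_t\sqrt f+o(|t|).$$

Translating the expansion of $\sqrt{f_B}$ by $t$ now gives the joint expansion, with remainder $o(|t|+|B|)$.

2. If $\ell_I=0$, then $s_I=g_t$ for some $t$. Taking $h(x)=e^{-|x-t|^2}$ in (7) gives $E[|\varepsilon-t|^2e^{-|\varepsilon-t|^2}]=0$, which is impossible.

3. The stated $s_B$ belongs to $L^2(P)$ by (1). As in part 1, $\nabla\sqrt f=1_{f>0}\nabla f/(2\sqrt f)$ away from the origin. The operators $\mathsf U_A\phi=|\det A|^{-1/2}\phi(A^{-1}\cdot)$ form a strongly continuous unitary representation that preserves $C_c^\infty(\mathbb R^k\setminus\{0\})$. For $\chi$ in that space, integration by parts gives

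$$\frac d{du}\langle\sqrt f,\mathsf U_{e^{-uB}}\chi\rangle=\big\langle\tfrac12s_B\sqrt f,\mathsf U_{e^{-uB}}\chi\big\rangle.$$

Such $\chi$ are dense in $L^2(dx)$, so

$$\mathsf U_{e^B}\sqrt f-\sqrt f=\tfrac12\int_0^1\mathsf U_{e^{uB}}(s_B\sqrt f)\,du=\tfrac12s_B\sqrt f+o(|B|).$$

Apply this to $\log(I+B)=B+O(|B|^2)$. ∎

For the rest of Section 6, fix a regular $f$ and work under $\mathbb P_0$. An invertible linear change of $\varepsilon$ preserves regularity. It also preserves the spaces of random variables $\{s_B(\varepsilon)\}$ and $\{g_t(\varepsilon)\}$, and hence $Q_f$. By invariance, we may therefore assume that $X_{ij}=\varepsilon_{ij}$ and $\Sigma(P)=I$.

Put $\mu=\mu(P)$, $Z=\varepsilon-\mu$ and $Z_{ij}=\varepsilon_{ij}-\mu$. Define $C,G,D,\Pi,W$ as in Section 4, with expectation over $Z$ in place of $\hat E$. Of these, only $W$ depends on $\lambda$. Set

$$\ell^\lambda=W^*(\Psi(Z)-E\Psi(Z)),\qquad\Gamma_\lambda=W^*CW=E[\ell^\lambda\otimes\ell^\lambda].$$

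**Lemma 3.** *The operator $G$ is injective, $W^*G=0$, and $\operatorname{rank}\Gamma_\lambda\le r$. As $\lambda\to0$, $\ell^\lambda\to\ell$ in $L^2(P)$, and hence $\Gamma_\lambda\to\Gamma$.*

*Proof.* Let $L_0^2(P)$ be the mean-zero subspace of $L^2(P)$. Define $S:\mathbb H\to L_0^2(P)$ by $Sh=\langle h,\Psi(Z)-E\Psi(Z)\rangle$. Then $S^*g=E[g\Psi(Z)]$ and $C=S^*S$. We claim that

$$S^*g=Gt\quad\Longleftrightarrow\quad\partial_tf=-gf.\tag{8}$$

Indeed, $\langle\Psi(z),\Psi(y)\rangle=e^{-3|y|^2/4}\,\omega(z-y/2)$, where $\omega(z)=e^{-|z|^2}$. Pairing with all the $\Psi(y)$ shows that the left side of (8) is equivalent to $(gf+\partial_tf)*\omega=0$. The Fourier transform of $\omega$ has no zeros, which proves (8).

If $Gt=0$, then (8) gives $\partial_tf=0$. The Fourier transform of $f$ is nonzero near the origin, so $t=0$. Thus $G$ is injective.

Put $L=S\Pi$. By (8), $\ker L^*=\mathcal G$. By (7), $S^*s_B=DB+G(B\mu)$. Hence $\Pi DB=L^*s_B=L^*\ell_B$, and

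$$WB=(L^*L+\lambda)^{-1}L^*\ell_B.$$

This shows that $W$ has rank at most $r$. Since $\Pi$ commutes with $L^*L$, the range of $W$ lies in that of $\Pi$, so $W^*G=0$. Finally,

$$\langle B,\ell^\lambda\rangle=LWB=LL^*(LL^*+\lambda)^{-1}\ell_B.$$

By the spectral theorem, this converges to the projection of $\ell_B$ on $(\ker L^*)^\perp=\mathcal G^\perp$. That projection is $\ell_B$ itself. ∎

### 6.2 Uniformity in the locations

Write $O^*(a_n)$ for a quantity whose supremum norm over $\theta\in\Theta_N$ is $O_P(a_n)$, and define $o^*$ similarly.

**Lemma 4.** *With probability tending to one, $\hat P^\theta\in\mathcal U$ and $\hat r=r$ for all $\theta\in\Theta_N$. Moreover, $T(\theta)=Q_f+o^*(1)$.*

*Proof. Step 1: standardization.* For $\theta\in\Theta_N$, the bounded Lipschitz distance between $\hat P^\theta$ and $\hat P^0$ is at most

$$\sum_i(n_i/n)|\theta_i|\le m\rho n^{-1/2}.$$

Also, $\hat P^0\to P$ weakly in probability. By (F1), all these $\hat P^\theta$ lie in $\mathcal U$ with probability tending to one, and

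$$(\mu(\hat P^\theta),\Sigma(\hat P^\theta))=(\mu,I)+O^*(\rho n^{-1/2}).$$

Consequently

$$z_{ij}=Z_{ij}+MZ_{ij}+b_i,\qquad M=O^*(\rho n^{-1/2}),\quad b_i=O^*(\rho n_i^{-1/2}),\tag{9}$$

where $M=\Sigma(\hat P^\theta)^{-1/2}-I$ is the same in all samples.

*Step 2: the operators.* Let $F$ be a Schwartz function with values in a Hilbert space. For $|M|\le1/2$ and $|b|\le1$ we have $|z|\le2|z+Mz+b|+2$. Thus, on this set, the first two derivatives of $(M,b)\mapsto F(z+Mz+b)$ are bounded uniformly in $z$. A variance calculation gives

$$n_i^{-1}\sum_jF(Z_{ij})-EF(Z)=O_P(n_i^{-1/2}).\tag{10}$$

Put $\epsilon=\rho N^{-1/2}$. By (9) and (10), $\hat EF=EF(Z)+O^*(\epsilon)$. Applying this with Hilbert–Schmidt norms shows that $\hat C-C$, $\hat G-G$ and $\hat D-D$ are $O^*(\epsilon)$. Since $G$ is injective and $\Pi=I-G(G^*G)^{-1}G^*$, also $\hat\Pi-\Pi=O^*(\epsilon)$.

Both $\|\hat W\|$ and $\|W\|$ are at most $c/\lambda$, with $c$ depending only on $k$. The resolvent identity therefore yields

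$$\hat W-W=O^*(\epsilon\lambda^{-2}),\qquad\hat\Gamma-\Gamma_\lambda=O^*(\epsilon\lambda^{-3})=o^*(\lambda).\tag{11}$$

The last equality holds because $\epsilon\lambda^{-4}=\rho N^{-1/10}\to0$.

By Lemma 3 and Weyl's inequality, the $r$ largest eigenvalues of $\hat\Gamma$ converge to the positive eigenvalues of $\Gamma$, uniformly on $\Theta_N$ in probability. The remaining eigenvalues are $o^*(\lambda)$. Hence $\hat r=r$ throughout $\Theta_N$ with probability tending to one, and

$$\hat\Gamma^-=\Gamma^++o^*(1).\tag{12}$$

*Step 3: the contrasts.* Let $\bar\Psi_i$ and $\bar\Psi$ be the sample and pooled means of $\Psi(Z_{ij})$. Expand (9) by Taylor's formula with a second-order remainder, and apply (10) to the coefficients of the linear term. This gives

$$\hat E_i\Psi=\bar\Psi_i+DM+Gb_i+O^*(\rho^2/n_i).$$

Subtracting the pooled average cancels $DM$:

$$\sqrt{n_i}\,(\hat E_i\Psi-\hat E\Psi)=V_i+Gu_i+O^*(\rho^2N^{-1/2}),$$

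where

$$V_i=\sqrt{n_i}\,(\bar\Psi_i-\bar\Psi)=O_P(1),\qquad u_i=\sqrt{n_i}\Big(b_i-\sum_l\frac{n_l}{n}b_l\Big)=O^*(\rho).$$

Apply $\hat W^*$, and use $W^*G=0$ and (11):

$$\sqrt{n_i}\,\hat E_i\hat\ell=W^*V_i+O^*(\rho^2N^{-1/2}\lambda^{-2})=W^*V_i+o^*(1).$$

The function $\ell^\lambda$ is nonrandom and centered. Therefore, by Lemma 3,

$$E\big|W^*V_i-\sqrt{n_i}\,(\bar\ell_i-\bar\ell)\big|^2=(1-n_i/n)\,E|\ell^\lambda-\ell|^2\to0.$$

Thus $\sqrt{n_i}\,\hat E_i\hat\ell=\sqrt{n_i}\,(\bar\ell_i-\bar\ell)+o^*(1)$, and the leading term is $O_P(1)$. Together with (12), this proves the lemma. ∎

### 6.3 The permutation distribution

**Lemma 5.** $p_T(\theta)=p_f+o^*(1)$.

*Proof.* The standardization, $\hat\ell$ and $\hat\Gamma$ depend only on the pooled residuals, so permutations leave them unchanged. Work on the event of Lemma 4. Let $y_1,\dots,y_n\in\mathbb R^r$ be the coordinates of the $(\hat\Gamma^-)^{1/2}\hat\ell(z_{ij})$ in an orthonormal basis of $\operatorname{ran}\hat\Gamma^-$. Then

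$$\sum_qy_q=0,\qquad\sum_qy_qy_q'=nI_r,\qquad\max_q|y_q|\le c\lambda^{-3/2}=o(\sqrt N),\tag{13}$$

with $c$ depending only on $k$.

Let $i(p)$ be the sample to which position $p$ belongs. Under a permutation $\varpi$, the statistic equals $|Y|^2$, where

$$Y=(Y_1,\dots,Y_m),\qquad Y_i=n_i^{-1/2}\sum_{p:\,i(p)=i}y_{\varpi(p)}.$$

The vector $Y$ lies in the $d$-dimensional space $\{a\in(\mathbb R^r)^m:\sum_i\sqrt{n_i}\,a_i=0\}$. For a unit vector $a$ in this space, put $c(p,q)=n_{i(p)}^{-1/2}a_{i(p)}'y_q$. By (13), this array satisfies the hypotheses of (F3), and $a'Y=\sum_pc(p,\varpi(p))$.

Choose orthonormal coordinates on the space. By Cramér–Wold, $|Y|^2$ converges in law to $\chi^2_d$ along every sequence of deterministic arrays satisfying (13). By Pólya's theorem, the distribution functions converge uniformly. Since the sequence of arrays was arbitrary, the convergence is also uniform over all such arrays.

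Hence $p_T(\theta)=1-F_d(T(\theta))+o^*(1)$. Now use Lemma 4 and the uniform continuity of $F_d$. ∎

**Proof of (b).** Candidates with $p_H(\theta)\le\gamma^2$ contribute at most $\gamma$ to (4). By Lemmas 1 and 5, with probability tending to one,

$$\hat p\le\max\Big\{\gamma,\ \sup_{\theta\in\Theta_N}\frac{p_T(\theta)}{1-\gamma}\Big\}=p_f+o_P(1).$$

Conversely, $p_H(0)>\gamma$ with probability at least $1-\gamma$. On that event,

$$\hat p\ge p_T(0)=p_f+o_P(1).$$

This proves (b) under $\mathbb P_0$. By Lemma 2, each $\mathbb P_\tau$ is contiguous to $\mathbb P_0$, so (b) holds under $\mathbb P_\tau$ too. ∎

## 7. Optimality

**Proof of (c).** Let $\mathcal V=\{\ell_B:B\in\mathbb M\}$ and $\mathcal S=\mathcal G\oplus\mathcal V$. The map $\tau\mapsto a(\tau)=(g_{t_i}+s_{B_i})_i$ is onto the Euclidean space $\mathcal S^m$. Define a random vector $\xi_n\in\mathcal S^m$ by

$$\langle\xi_n,a\rangle=\sum_in_i^{-1/2}\sum_ja_i(X_{ij}-\theta_i).$$

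Under $\mathbb P_0$, it converges in law to a standard Gaussian vector $\xi$. By Lemma 2 and local asymptotic normality in each sample, whenever $\tau_n\to\tau$,

$$\log\frac{d\mathbb P_{\tau_n}}{d\mathbb P_0}=\langle\xi_n,a(\tau)\rangle-\tfrac12|a(\tau)|^2+o_P(1).$$

Let $\operatorname{pr}$ be the orthogonal projection onto the $d$-dimensional space

$$\mathcal E=\Big\{a\in\mathcal V^m:\sum_i\sqrt{\pi_i}\,a_i=0\Big\}.$$

Then $\delta(\tau)=|\operatorname{pr}a(\tau)|$ and $Q_f=|\operatorname{pr}\xi_n|^2+o_P(1)$. Le Cam's third lemma and (b) give the limiting power $\beta(\delta(\tau))$. Our test is locally valid by (a).

Now let $\psi_n$ be any locally valid sequence. Every subsequence has a further subsequence along which $(\psi_n,\xi_n)$ converges in law under $\mathbb P_0$, say to $(\psi,\xi)$. Along it, whenever $\tau_n\to\tau$,

$$E_{\tau_n}\psi_n\to E\big[\psi\,e^{\langle\xi,a(\tau)\rangle-|a(\tau)|^2/2}\big].$$

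The limits of $a(\tau_n)$ along null sequences fill $\mathcal E^\perp$. So $\psi$ is a randomized level-α test of $a\in\mathcal E^\perp$ in the Gaussian shift model with mean $a$ and identity covariance.

The Neyman–Pearson lemma for $a-\operatorname{pr}a$ against $a$ gives

$$\beta^*(\tau)\le\Phi\big(\delta(\tau)-\Phi^{-1}(1-\alpha)\big),$$

where $\Phi$ is the standard normal distribution function. For $\delta(\tau)>0$, the one-sided test based on $\langle\xi_n,\operatorname{pr}a(\tau)\rangle$ is locally valid and attains this bound.

Next, fix $c>0$ and average the Gaussian likelihood ratio uniformly over $\{a\in\mathcal E:|a|=c\}$. The average is a strictly increasing function of $|\operatorname{pr}\xi|$. By Neyman–Pearson again, the average power of $\psi$ is at most $\beta(c)$, with equality only if

$$\psi=1\{|\operatorname{pr}\xi|^2>\chi^2_{d,1-\alpha}\}\quad\text{a.s.}\tag{14}$$

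Thus some $\tau$ with $\delta(\tau)=c$ has $\liminf E_\tau\psi_n\le\beta(c)$. It follows that (2) is at least

$$\sup_{c>0}\big\{\Phi(c-\Phi^{-1}(1-\alpha))-\beta(c)\big\}.$$

Our test attains this value. This completes the proof of the theorem. ∎

**Proof of the corollary.** Condition (1) holds. With $U=\varepsilon/R$, Lemma 2 gives $s_B=K\,U'BU-\operatorname{tr}B$, and in particular $EK=k$. The $s_B$ are even and the $g_t$ are odd, so $\ell=KUU'-I$.

Let $B_0$ be the traceless symmetric part of $B$. The vector $U$ is uniform on the sphere and independent of $R$, and $E(U'B_0U)^2=2|B_0|^2/(k(k+2))$. Hence

$$\|\ell_B\|^2=\frac{2\mathcal J}{k(k+2)}|B_0|^2+\frac{\mathcal L}{k^2}(\operatorname{tr}B)^2 .$$

By Lemma 2, $\mathcal L>0$. This gives $r=k(k+1)/2$ and formula (3). Writing $S_i$ for the mean of $KUU'$ in sample $i$, it also gives

$$Q_f=\sum_{i<i'}\frac{n_in_{i'}}n\Big\{\frac{\operatorname{tr}^2(S_i-S_{i'})}{\mathcal L}+\frac{k(k+2)}{2\mathcal J}\,\big|(S_i-S_{i'})_0\big|^2\Big\}.$$

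This is the asymptotic representation of the $f_1$-score rank statistic given by [1, (5.5) and (A.3)]. The asymptotic equivalence follows from (b).

Consider a rank test of [1], and let $\tilde K$ be its score function evaluated at the probability integral transform of $R$. By [1, (5.4)], its noncentrality parameter is (3) with $\mathcal L$ and $\mathcal J$ replaced by

$$\frac{\operatorname{Cov}(\tilde K,K)^2}{\operatorname{Var}\tilde K}\qquad\text{and}\qquad\frac{(E\tilde KK)^2}{E\tilde K^2}.$$

By Cauchy–Schwarz, these are at most $\mathcal L$ and $\mathcal J$.

If $ER^4<\infty$, then (7), applied to smooth truncations of $|x|^2$, gives $E[KR^2]=(k+2)ER^2$. Hence the pseudo-Gaussian noncentrality parameter [1, (5.10)] is the same expression with $\tilde K=R^2$, and the same bound applies. ∎

## 8. The common error law cannot be dropped

One might hope to keep the power in (c) while also controlling the level when the populations have equal scatter matrices but different radial densities. This is impossible, even with a level that is only asymptotic but uniform over such densities.

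**Proposition.** *Let $n_i/n\to\pi_i$. Let $f_1\in\mathcal F_a$ be such that $uf_1'(u)/f_1(u)$ is not a.e. constant on $(0,1)$, as for the Gaussian and Student densities. Suppose that $\psi_n$ is locally valid at $f\propto f_1(|\cdot|)$ and that $E_\tau\psi_n\to\beta(\delta(\tau))$ for all $\tau$. Then its largest rejection probability, over elliptical populations with scatter matrix $I$ and possibly different radial densities in $\mathcal F_a$, tends to one.*

*Proof.* Every subsequential limit of $(\psi_n,\xi_n)$ satisfies (14). Therefore $\psi_n-1\{Q_f>\chi^2_{d,1-\alpha}\}\to0$ in $\mathbb P_0$-probability.

By the nonconstancy assumption, there is $b\in C_c^\infty(0,1)$ with $Eb(R)=0$ and $E[b(R)K]\ne0$. Choose $i$ with $\pi_i<1$. In sample $i$, replace $f_1$ by $(1+cn_i^{-1/2}b)f_1$. For large $N$, this radial density still belongs to $\mathcal F_a$. In particular its median radius is still one, so the scatter matrix is still $I$.

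The perturbed laws are contiguous to $\mathbb P_0$. By Le Cam's third lemma, $Q_f$ is asymptotically $\chi^2_d$ under them, with noncentrality parameter

$$c^2(1-\pi_i)\,\frac{(E[b(R)K])^2}{\mathcal L}.$$

Letting $c\to\infty$ proves the claim. ∎

## 9. Remarks

As in [1], the power statements are pointwise in $f$. The tuning constants were chosen to keep the proof simple, and no claim is made about small-sample power.

Computing (4) requires a global optimization over $(m-1)k$ variables. Any upper bound on the supremum is still a valid p-value.

If asymptotic level suffices, neither this optimization nor permutations are needed. Take $\hat\theta_i=\mu(\hat P_i^0)$. By (F1), $\hat\theta$ minus the true location vector lies in $\Theta_N$, up to a common translation, with probability tending to one. By Lemma 4, comparing $T(\hat\theta)$ with $\chi^2_{(m-1)\hat r}$ then gives a test satisfying (b) and (c) at every regular density.
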